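\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\def\bN{{\mathbb N}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\Card{{\rm Card}}

\newtheorem{thm}{Theorem}
\newtheorem*{lem}{Lemma}

\begin{document}

\title{Inhomogeneous approximation with coprime integers: two short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent ABSTRACT --
Let $\xi$ be irrational and let $y\neq 0$ be real. Laurent and Nogueira derived from their study of $SL(2,\bZ)$-orbits that
$$
|q\xi+p-y|\le c\,|q|^{-1/2}
$$
has infinitely many solutions in coprime integers, for an explicit constant $c=c(\xi,y)$. We prove this in a few lines from one B\'ezout equation, with a smaller constant and with $q>0$. We also give a short proof of their metrical theorem, which needs neither ergodic theory nor a zero-one law.

\vskip 9mm

\section{Introduction and results}

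When $\xi$ is irrational and $y$ lies outside $\bZ\xi+\bZ$, a classical theorem of Minkowski provides infinitely many integer solutions of $|q\xi+p-y|\le 1/(4|q|)$; see Chapter III of \cite{Cas}. It says nothing about $\gcd(p,q)$. The main theorem of Laurent and Nogueira \cite[Theorem 1]{LN} gives infinitely many {\it coprime} solutions of the weaker inequality
$$
|q\xi+p-y|\le \frac{c}{\sqrt{|q|}},\qquad c=2\sqrt3\,\max(1,|\xi|)^{1/2}|y|^{1/2}. \leqno{(1)}
$$
Here one must assume $y\ne0$, as their proof does. For $y=0$ the constant $c$ vanishes and (1) has no solution, while the convergents of $\xi$ allow any positive constant in its place. We prove their theorem in the following sharper form.

\begin{thm}
For every irrational number $\xi$ and every real number $y\neq0$, infinitely many pairs $(p,q)$ of coprime integers satisfy
$$
q\ge1\quad\text{and}\quad |q\xi+p-y|<\frac12\sqrt{\frac{|y|}{q}}. \leqno{(2)}
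$$
\end{thm}

The constant is independent of $\xi$, and is at least $4\sqrt3$ times smaller than in (1). The sign of $q$ is also prescribed, a refinement which \cite{LN} indicates only for exponents below $1/3$.

We know of three earlier proofs of (1). The one in \cite{LN} quotes an effective density theorem for $SL(2,\bZ)$-orbits in the plane \cite[Theorem 1 (ii)]{LN2}. The other two yield much better orders of approximation. Chalk and Erd\H os \cite{CE} had obtained $O\big(q^{-1}(\log q/\log\log q)^2\big)$ in 1959, and Haynes \cite{Hay} later obtained $|q|^{-1+\varepsilon}$. Both combine continued fractions with arithmetical estimates which locate a coprime pair among many candidates. Jitomirskaya and Liu \cite{JL} have shown that the bound $C/q$, with $C$ absolute, fails in general.

Our proof is in Section 2. It uses one convergent $a/b$ of $\xi$ at a time, and looks only at the integer points of the line $aq+bp=1$. All of them are primitive, so there is nothing to sieve. The closest earlier argument is that of \cite[Section 4]{LN2}, where these same points occur, up to signs, as rows of a unipotent matrix multiplied by a matrix of consecutive convergents. The idea of reaching the target by small equal steps is taken from there. The simplification is that the equation of the line alone gives the coprimality, the size and the sign of $q$. One identity, (5) below, thus replaces the matrix factorization and the estimates of Lemmas 2, 3 and 5 of \cite{LN2}.

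The other result announced in the abstract of \cite{LN} is metrical.

\begin{thm}
Let $\psi:\bN\to\bR^+$ be non-increasing, and consider the coprime integer solutions $(p,q)$ of
$$
q\ge1\quad\text{and}\quad |q\xi+p-y|\le\psi(q). \leqno{(3)}
$$
For almost every $(\xi,y)\in\bR^2$, their number is infinite if $\sum\psi(q)$ diverges, and finite if $\sum\psi(q)$ converges.
\end{thm}

This is Theorem 2 of \cite{LN} without two of its hypotheses, namely that $\psi$ tends to $0$ and that $\psi(kq)\asymp\psi(q)$ for each fixed $k$. The original proof first obtains a set of positive measure from a converse of the Borel--Cantelli lemma. It then establishes a zero-one law, by means of a lemma of Cassels on limsup sets and the ergodicity of $SL(2,\bZ)$ acting on $\bR^2$. Systems of linear forms were treated by Dani, Laurent and Nogueira \cite{DLN}, and then by Allen and Ram\'\i rez \cite{AR}. The latter authors allow $y$ to be fixed, and their Theorem 1 contains the statement above. Their argument involves totient sums and the equidistribution of reduced fractions.

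The proof in Section 3 needs none of these tools. We count the solutions divisible by a given integer $d$ through a variance computation, and sum over $d$ by dominated convergence. This gives full measure directly. The orthogonality behind the variance is classical \cite[p.~124]{Cas}, and is used with $d=1$ in \cite{LN}. Inclusion-exclusion over common divisors is classical too. It was applied to the present problem, with $\xi$ fixed, by Jitomirskaya and Liu \cite{JL} and by Wang \cite{Wa}, who need separate estimates for the large divisors.

The two further theorems of \cite{LN}, on a fixed $\xi$ and on density exponents of lattices, are not considered here.

\section{Proof of Theorem 1}

Changing the signs of $\xi$, $y$ and $p$ leaves (2) unaltered, so we may assume $y>0$. The convergents $a/b$ of even index of $\xi$ supply coprime integers $a,b$, with $b$ arbitrarily large, such that
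$$
0<\delta:=b\xi-a<\frac1b
$$
(see \cite{Kh}). By B\'ezout's theorem the equation
$$
aq+bp=1 \leqno{(4)}
$$
has integer solutions $(p,q)$, and each of them is a coprime pair. Replacing $(p,q)$ by $(p-a,q+b)$ preserves (4) and adds $\delta$ to $q\xi+p$. Taking a suitable number of such steps, forwards or backwards, we reach a solution whose error $e=q\xi+p-y$ satisfies $|e|\le\delta/2$. By (4),
$$
q\delta=b(q\xi+p)-1=by+be-1. \leqno{(5)}
$$
Since $|be|<1/2$, we get
$$
by-\frac32<q\delta<by .
$$
As $0<\delta<1$, the left inequality shows that $q\to+\infty$ with $b$. We therefore obtain infinitely many distinct pairs with $q\ge1$. For these, the right inequality gives
$$
4qe^2\le q\delta^2<b\delta y<y,
$$
which is (2). \qed

\bigskip
\noindent{\bf Remark.}
The same argument proves the orbit estimate from which (1) is deduced in \cite{LN}. For $y>0$, choose instead the solution of (4) with $-\delta<e\le0$. Then
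$$
\gamma=\begin{pmatrix} q+b& p-a\\ q& p\end{pmatrix}\in SL(2,\bZ)
\quad\text{and}\quad
\gamma\begin{pmatrix}\xi\\1\end{pmatrix}-\begin{pmatrix}y\\y\end{pmatrix}=\begin{pmatrix}e+\delta\\e\end{pmatrix}.
$$
Both errors are at most $\delta$ in absolute value. Let $|\gamma|$ be the largest absolute value of an entry of $\gamma$. By (5), we have $|\gamma|\sim\max(1,|\xi|)\,by/\delta$ as $b\to\infty$. Hence $\delta\le c\,|\gamma|^{-1/2}$ for large $b$, with $c$ as in (1). The matrix $-\gamma$ serves for the opposite target.

\section{Proof of Theorem 2}

It suffices to prove the theorem for $(\xi,y)$ in a square $U=I\times J$, where $I$ and $J$ are arbitrary intervals of length $1$. Integrals over $U$ refer to Lebesgue measure. For an integer $Q\ge1$, put
$$
\Psi=2\sum_{q=1}^Q\psi(q).
$$
Among the integer solutions of (3) with $q\le Q$, let $N$ count the coprime ones, and let $S_d$ count those for which $d$ divides both $p$ and $q$. These are functions on $U$ which depend on $Q$, and $S_d=0$ for $d>Q$. If $\mu$ denotes the M\"obius function, then
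$$
N=\sum_{d\ge1}\mu(d)S_d. \leqno{(6)}
$$

\subsection{Counting the solutions divisible by $d$}

\begin{lem}
Put $M_d=\int_U S_d$ and $C=2\psi(1)+1$. For all positive integers $d$ and $Q$, we have
$$
{\rm (i)}\quad \Psi-Cd\le d^2M_d\le\Psi,
\qquad\qquad
{\rm (ii)}\quad \int_U(S_d-M_d)^2\le C\Psi .
$$
\end{lem}

\noindent{\bf Proof.}
Fix $d$. For $k\ge1$ and $u\in\bR$, set
$$
f_k(u)=\Card\{j\in\bZ\,;\ |u+j|\le\psi(dk)/d\}.
$$
This function has period $1$, takes its values in $[0,C]$, and has mean value $m_k=2\psi(dk)/d$. Writing $(p,q)=(dj,dk)$ in (3), we find
$$
S_d=\sum_{1\le k\le Q/d}f_k\Big(k\xi-\frac yd\Big).
$$
Integration with respect to $\xi$ gives $M_d=\sum_{k\le Q/d} m_k$, so that $d^2M_d=2\sum_{k\le Q/d}d\,\psi(dk)$. Since $\psi$ is non-increasing,
$$
\sum_{dk\le q<d(k+1)}\psi(q)\ \le\ d\,\psi(dk)\ \le\sum_{d(k-1)<q\le dk}\psi(q).
$$
Sum over $1\le k\le Q/d$. The ranges on the right are disjoint and contained in $[1,Q]$, while those on the left cover every $q$ with $d\le q\le Q$. This proves (i).

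For (ii), put $g_k=f_k-m_k$. Enlarge $J$ to an interval of length $d$ and substitute $y=d\tau$. By periodicity,
$$
\int_U(S_d-M_d)^2\le d\int_0^1\!\!\int_0^1\Big(\sum_{1\le k\le Q/d}g_k(k\xi-\tau)\Big)^2\,{\rm d}\tau\,{\rm d}\xi .
$$
Expand the square. In the variable $u=k\xi-\tau$, the term with indices $k,\ell$ becomes
$$
\int_0^1g_k(u)\Big(\int_0^1g_\ell\big(u+(\ell-k)\xi\big)\,{\rm d}\xi\Big)\,{\rm d}u .
$$
It vanishes for $k\ne\ell$, because $g_\ell$ has mean value zero. For $k=\ell$ it equals $\int_0^1g_k^2\le\int_0^1f_k^2\le Cm_k$. The integral in (ii) is therefore at most $CdM_d$, which is at most $C\Psi$ by (i). \qed

\subsection{Completing the proof of Theorem 2}

If $\sum\psi(q)$ converges, then $\int_UN\le M_1\le\Psi$ stays bounded as $Q\to\infty$. By monotone convergence, $N$ has a finite limit almost everywhere.

Suppose now that $\Psi\to\infty$ with $Q$, and put
$$
\varepsilon_d=\int_U\Big|\frac{S_d}{\Psi}-\frac1{d^2}\Big| .
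$$
Part (i) of the Lemma gives $\varepsilon_d\le2/d^2$ for every $Q$. Both parts, with the Cauchy--Schwarz inequality, give
$$
\varepsilon_d\le\frac1\Psi\int_U|S_d-M_d|+\Big|\frac{M_d}{\Psi}-\frac1{d^2}\Big|
\le\sqrt{\frac C\Psi}+\frac{C}{\Psi},
$$
which tends to $0$. Hence $\sum_d\varepsilon_d\to0$ by dominated convergence. Since $\sum_d\mu(d)/d^2=6/\pi^2$, formula (6) yields
$$
\int_U\Big|\frac N\Psi-\frac6{\pi^2}\Big|\le\sum_{d\ge1}\varepsilon_d\longrightarrow0
\qquad(Q\to\infty). \leqno{(7)}
$$
At a point $(\xi,y)$ where (3) has only finitely many coprime solutions, the integrand in (7) tends to $6/\pi^2$. By Fatou's lemma, such points form a set of measure zero. \qed

\end{document}
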